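\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ov}{\overline}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divv}{div}

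\begin{document}

\title[Canonical moving singularities in arbitrary genus]{Fibrations of arbitrary genus with\\ a canonical moving singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hilario and St\"ohr determined the regular non-hyperelliptic geometrically rational curves of genus three on which a non-smooth point is a canonical divisor. We treat the same problem with no assumption on the genus, the geometric genus or hyperellipticity. The curves fall into three types, and we find exactly which triples of characteristic, genus and geometric genus occur. A geometrically rational curve with no further non-smooth point lives in characteristic two, has genus two, three or five, and is given by one of five normal forms. In genus five we obtain a new family of intersections of three quadrics, which appears on fibred threefolds but not on surfaces. For geometrically rational curves with one non-smooth point we also prove a sharp bound on the genus when a given multiple of that point is canonical.
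\end{abstract}

\maketitle

\section{Introduction}

Bertini's theorem fails in positive characteristic: a fibration $T\to B$ between smooth varieties over an algebraically closed field $k$ may have singularities on all of its fibres, as the quasi-elliptic fibrations do \cite{BM76}. When the general fibre is an integral curve, its singularities sweep out horizontal prime divisors, the moving singularities. They correspond to the non-smooth points of the generic fibre, a regular curve over $K=k(B)$.

Throughout, a \emph{curve} is a regular proper geometrically integral curve over a field $K$ of characteristic $p>0$. Its genus is $g=h^1(\OO)$, and its geometric genus $\ov g$ is the genus of its normalization over $\ov K$. A \emph{canonical non-smooth point} is a non-smooth closed point that is a canonical divisor. Hilario and St\"ohr \cite[Theorem~1.1]{HS23} proved that if a curve with such a point is non-hyperelliptic, with $g=3$ and $\ov g=0$, then $p=2$ and the curve belongs to one of two explicit families of plane quartics. In this paper we remove all three hypotheses.

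Let $C=C_0\to C_1\to C_2\to\cdots$ be the normalized Frobenius pullbacks of $C$. We call an element $u$ of the local ring $(\OO_\fx,\fm_\fx)$ of a closed point \emph{primitive} if $u\notin\OO_\fx^p+\fm_\fx^2$, and \emph{inertial} if $u\notin \OO_\fx^p+\fm_\fx$.

\begin{thm}\label{thm:main}
Let $C$ be a curve, $\pp$ a closed point, and $\fq$ its image on $X=C_1$. Then $\pp$ is a canonical non-smooth point if and only if one of the following mutually exclusive conditions holds.
\begin{enumerate}[\upshape (I)]
\item $K(C)=K(X)(f^{1/p})$, where $\divv(df)=\fq-(p-1)A$ for an effective divisor $A$ on $X$. At each point of $X$ one can write $f=b^p+a^{-p}u$, with $b\in K(X)$, $a$ a local equation of $A$, and $u$ primitive. At $\fq$ the function $u$ is inertial.
\item After a finite separable extension of $K$ we have $K(C)=K(X)(f^{1/p})$, where $\divv(df/f)$ is the pullback of $\fq$. At each point one can write $f=b^pu$, with $b\in K(X)$ and $u$ a primitive unit. At the points over $\fq$ the function $u$ is inertial.
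\item $p=2$, the curve $X$ is smooth of genus one, and $K(C)=K(X)(f^{1/2})$, where $\divv(df/f)=0$ and $\fq$ is the only point at which $f$ has odd order.
\end{enumerate}
\end{thm}

The data are essentially unique (Remark~\ref{rem:unique}). In this generality no restriction can be put on $X$: after a purely transcendental extension of $K$, every curve occurs (Proposition~\ref{prop:wild}). Nor is the characteristic restricted. For instance, the quintic $y^5=tx^5+x^3+sx+r$ over $\FF_5(r,s,t)$ is geometrically rational and of type (I), with $A=\infty$ and $\fq=\{3x^2+s=0\}$. This quintic has a second non-smooth point, over $x=\infty$. When there is no second point, the geometrically rational curves can be listed.

\begin{thm}\label{thm:list}
Let $C$ be a geometrically rational curve whose only non-smooth point is a canonical divisor. Then $p=2$, $g\in\{2,3,5\}$, and $K(C)$ has exactly one of the following five types of normal form, with $a_i,b_i,c_i\in K$.
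\begin{enumerate}[\upshape (i)]
\item $g=2$ and $y^2=a_0+x+a_2x^2+a_4x^4+a_6x^6$, where $a_6\notin K^2$.
\item $g=3$ and $w^2=a_0+x+a_2x^2$, \ $y^2=w+b_2x^2+b_3x^3+b_4x^4$,\\ where $a_2\notin K^2$ and $b_4\notin K^2(a_2)$.
\item $g=3$ and $y^4=a_0+x+a_2x^2+a_4x^4$, where $a_4\notin K^2$.
\item $g=3$ and $z^4=a_0+x+a_2x^2$, \ $y^2=c_0+c_1x+z+c_2z^2$,\\ where $a_2\notin K^2$, and $c_1\ne0$ or $c_2\notin K^2(a_2)$.
\item $g=5$ and $w^2=a_0+x+a_2x^2$, \ $z^2=w+b_2x^2$, \ $y^2=z+c_2x^2+c_3xw$,\\ where $a_2\notin K^2$, $b_2\notin K^2(a_2)$, and $c_3\neq0$ or $c_2\notin K^2(a_2,b_2)$.
\end{enumerate}
All these normal forms give curves with the stated properties, the non-smooth point being the pole of $x$.
\end{thm}

Items (iii) and (iv) are those of \cite[Theorem~3.1]{HS23}; the two families of quartics are (iii), and (iv) with $c_1\neq0$. For a non-hyperelliptic geometrically rational curve with a canonical non-smooth point, the absence of other non-smooth points is automatic if $g=3$. It is also automatic, in every genus, if $p=2$ and $[K:K^2]=2$. As a consequence, on fibred surfaces in characteristic two the theorem of Hilario and St\"ohr holds with the hypothesis $g=3$ deleted (Corollary~\ref{cor:surfaces}). On threefolds this is false, because of family (v).

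The next theorem is the general form of the conclusion ``$p=2$''.

\begin{thm}\label{thm:invariants}
Let $p$ be a prime and let $g\ge2$, $\ov g\geq0$ be integers.
\begin{enumerate}[\upshape (a)]
\item There is a curve of genus $g$ and geometric genus $\ov g$, over some field of characteristic $p$, with a canonical non-smooth point, if and only if
\[ g-1=p(\ov g-1)+\tbinom p2N \]
for an integer $N\ge0$, which must be even if $p=2$ and $\ov g\geq2$.
\item There is such a curve with no other non-smooth point if and only if one of the following holds:
\begin{itemize}
\item $\ov g=0$, $p=2$ and $g\in\{2,3,5\}$;
\item $\ov g=1$ and $p=2$;
\item $\ov g\ge2$ and $g-1=p^h(\ov g-1)$ for some $h\geq1$.
\end{itemize}
\end{enumerate}
\end{thm}

Finally, the list $2,3,5$ is the case $n=1$ of the following result. The case $n=0$ gives the known restrictions on quasi-elliptic curves \cite{Que71}.

\begin{thm}\label{thm:multiples}
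Let $C$ be a geometrically rational curve with exactly one non-smooth point $\pp$, and suppose that $n\pp$ is a canonical divisor. Then $C\setminus\{\pp\}$ is isomorphic to an affine plane curve $y^{p^h}=x+\varphi(x^p)$, the integer $p-1$ divides $n+2$, and
\[ \deg(\pp)=p^s,\quad 2g-2=np^s,\qquad\text{where } 1\le s\le \frac{n+2}{p-1}. \]
Over any field with $[K:K^p]\ge p^2$, every pair $(n,s)$ with $n\geq0$ that satisfies these conditions occurs.
\end{thm}

Earlier classifications in characteristic two fix a small genus. Genus one is due to Queen \cite{Que71}, and genus two, which includes family (i), to Simarra Ca\~nate and St\"ohr \cite{SS16}. After \cite{HS23}, Hilario and St\"ohr classified all geometrically rational plane quartics \cite{HS24} and a class of geometrically elliptic ones \cite{HS25}. Hilario and Posva \cite{HP26} study fibred surfaces attached to the quartics of \cite{HS23}. The affine curves in Theorem~\ref{thm:multiples} are forms of the affine line, a classical subject \cite{Rus70,KM77}, and our contribution there is the sharp bound.

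The classification in \cite{HS23} ascends from a rational Frobenius pullback by means of Riemann--Roch spaces, and we borrow that method for the normal forms. Our starting point, however, is that the differential with divisor $\pp$ is dual to a global vector field. This forces the differential to be exact or, up to a constant, logarithmic, whatever the genus.

Section~\ref{sec:diff} collects the facts on differentials that we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:types} and Theorem~\ref{thm:list} in Section~\ref{sec:one}. Section~\ref{sec:five} describes the universal fibration in genus five. The last two sections contain the proofs of Theorems~\ref{thm:invariants} and~\ref{thm:multiples}.

\section{Differentials and Frobenius pullbacks}\label{sec:diff}

Let $C$ be a curve with function field $F$. The function field of $C_i$ is $F_i=KF^{p^i}$. We write $g_i$ for its genus and $\pp_i$ for the image of a closed point $\pp$. The morphism $\pi:C\to C_1$ is finite and purely inseparable of degree $p$, and $F_1$ is the kernel of $d:F\to\Omega_{F|K}$. Divisors are written additively.

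We call a closed point \emph{separable} if its residue field is separable over $K$. For large $i$ the curve $C_i$ is smooth of genus $\ov g$ and $\pp_i$ is separable. Separable points are smooth, so $p$ divides the degree of every non-smooth point (see \cite[Section~2]{HS22} for this background). Expanding in a local parameter, one sees that
\begin{equation}\label{eq:sep}
\text{at a separable point, an exact differential has order $\not\equiv-1 \bmod p$.}
\end{equation}
If $X$ is a curve and $f\in K(X)$ has $df\neq0$, then $K(X)(f^{1/p})$ is separable over $K(f^{1/p})$ and purely inseparable of degree $p$ over $K(X)$. It is therefore the function field of a curve $C$ with $C_1=X$.

Write $\pi^*\pp_1=e\pp$. We say that $\pp$ is \emph{unramified} if $e=1$ and \emph{ramified} if $e=p$. A \emph{local generator} at $\pp$ is an element $z$ with $\OO_\pp=\OO_{\pp_1}[z]$. One can take a lift of a generator of $\ka(\pp)|\ka(\pp_1)$ if $e=1$, and a local parameter if $e=p$. An element $z\in\OO_\pp\setminus F_1$ is a local generator if and only if $\OO_{\pp_1}[Z]/(Z^p-z^p)$ is regular, that is, if and only if $z^p$ is primitive at $\pp_1$. In that case $\pp$ is unramified if and only if $z^p$ is inertial.

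The order $v_\pp(\eta)$ of a non-zero $\eta\in\Omega_{F|K}$ is its order as a rational section of the dualizing sheaf $\omega_C$. Thus the divisors $\divv(\eta)$ are precisely the canonical divisors. If $C$ is cut out near $\pp$ by $G_1,\dots,G_{r-1}$ in $\AAA^r$, then
\begin{equation}\label{eq:det}
v_\pp(du)=v_\pp\Big(\det\frac{\partial(G_1,\dots,G_{r-1},u)}{\partial(x_1,\dots,x_r)}\Big)\qquad(u\in\OO_\pp).
\end{equation}
The \emph{Jacobian divisor} $J$ of $C$ is defined by $v_\pp(J)=\min\{v_\pp(du):u\in\OO_\pp\}$. It is effective, and its support is the set of non-smooth points. We write $J_i$ for the Jacobian divisor of $C_i$. Note that a function $u\in\OO_\pp$ with $v_\pp(du)=0$ is primitive. All these constructions commute with separable extensions of $K$.

\begin{lem}\label{lem:local}
Let $z$ be a local generator at $\pp$.
\begin{enumerate}[\upshape (a)]
\item $v_\pp(J)=v_\pp(dz)=e\,v_{\pp_1}(d(z^p))$, the last differential being taken on $C_1$.
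\item If $y\in F$ and $v_\pp(dy)\ge v_\pp(J)$, then $y-b\in\OO_\pp$ for some $b\in F_1$.
\item If $y\in\OO_\pp$ and $v_\pp(dy)=v_\pp(J)$, then $y$ is a local generator.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The first equality holds because $d\OO_\pp\subseteq\OO_\pp\,dz$. Put $u=z^p$. If $C_1$ is locally cut out by $G_1,\dots,G_{r-1}$, then $C$ is cut out by these and $Z^p-u$. The determinants \eqref{eq:det} for $dz$ on $C$ and for $du$ on $C_1$ then agree up to sign.

(b) Write $y=\sum_{i<p}b_iz^i$ with $b_i\in F_1$. Since $dy/dz=\sum ib_iz^{i-1}$ lies in $\OO_\pp$, we have $b_i\in\OO_{\pp_1}$ for $i\geq1$. Take $b=b_0$.

(c) As $dy/dz$ is a unit, the module of differentials of $\OO_\pp$ over $\OO_{\pp_1}[y]$ vanishes. A finite radicial morphism with no relative differentials is a closed immersion, so the two rings coincide.
\end{proof}

The map $u\mapsto d(u^p)\in\Omega_{F_1|K}$ is a $K$-derivation when $F$ acts on the target through $p$th powers. Hence the rule
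\[ \eta=a\,du\ \longmapsto\ \eta_1=a^p\,d(u^p) \]
is well defined, and it takes non-zero differentials of $C$ to non-zero differentials of $C_1$. By iteration we get differentials $\eta_i$ on $C_i$.

The next statement is a form of the canonical bundle formula for inseparable maps \cite{Tat52,RS76}. Compare \cite{BS87} for the local computation and \cite{NT21} for the relation between genus change and Jacobian numbers.

\begin{prop}\label{prop:formula}
We have $J=\pi^*E$ for a divisor $E\ge J_1$ on $C_1$, and
\begin{equation}\label{eq:main}
\pi^*\divv(\eta_1)=p\divv(\eta)-(p-1)J
\end{equation}
for every non-zero differential $\eta$. In particular $2(g-g_1)=(p-1)\deg(E)$.
\end{prop}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:local}(a). If $\eta=a\,dz$ with $z$ a local generator, the same lemma gives $v_\pp(\eta)=v_\pp(a)+v_\pp(J)$ and $e\,v_{\pp_1}(\eta_1)=p\,v_\pp(a)+v_\pp(J)$.
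\end{proof}

Given $\eta\neq0$, define a derivation $D$ of $F|K$ by $du=D(u)\eta$. The derivations of $F|K$ form a line over $F$, so $D^p=\lambda(\eta)D$ for a unique $\lambda(\eta)\in F$.

\begin{lem}\label{lem:lambda}
Let $\eta$ be a non-zero differential of $C$.
\begin{enumerate}[\upshape (a)]
\item $\eta$ is exact if and only if $\lambda(\eta)=0$, and it has the form $dy/y$ if and only if $\lambda(\eta)=1$. Moreover $\lambda(\eta_1)=\lambda(\eta)^p$, and $\lambda(c\eta)=c^{1-p}\lambda(\eta)$ for $c\in F_1^*$.
\item If $\divv(\eta)\le J$, then $\lambda(\eta)\in K$. If $\divv(\eta)+\pi^*\fx\le J$ for some closed point $\fx$ of $C_1$, then $\eta$ is exact.
\item If $\eta=dy/y$ and $v_\pp(\eta)=v_\pp(J)$, then $y=bz$, where $b\in F_1$ and $z$ is a unit and a local generator at $\pp$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $Dy=1$ then $\lambda(\eta)=0$, and if $Dy=y\ne0$ then $\lambda(\eta)=1$. If $D^p=0$, choose $u$ with $Du\ne0=D^2u$; then $D(u/Du)=1$. If $D^p=D$, then $D$ has an eigenvector with eigenvalue in $\FF_p^*$, and a power of it has eigenvalue $1$. The derivation attached to $\eta_1$ sends $u^p$ to $(Du)^p$, and the one attached to $c\eta$ is $c^{-1}D$. This gives the two formulas.

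(b) Suppose $v_\pp(\eta)\le v_\pp(J)$ and let $z$ be a local generator. Then $Dz\in\OO_\pp$ and $D\OO_\pp\subseteq\OO_\pp Dz$. Hence $D^pz\in\OO_\pp Dz$, that is, $\lambda(\eta)\in\OO_\pp$. If this holds everywhere, $\lambda(\eta)$ is constant. Under the second hypothesis, apply the local statement to $t\eta$, where $t$ is a local parameter at $\fx$. It shows that $t^{1-p}\lambda(\eta)$ is regular over $\fx$, so the constant is zero.

(c) Here $D$ preserves $\OO_\pp$, and $Dz'$ is a unit for a local generator $z'$. As $D^p=D$, we can write $z'=\sum_{i\in\FF_p}z_i$ with $z_i\in\OO_\pp$ and $Dz_i=iz_i$. Some $z_i$ with $i\neq0$ is a unit, and a power $z$ of it satisfies $Dz=z$. Then $y/z\in F_1$, and $z$ is a local generator by Lemma~\ref{lem:local}(c).
\end{proof}

Let $X$ be a curve and $A$ a divisor on it. We call a function $f\in K(X)$ with $df\ne0$ \emph{$A$-adapted} if at each point it has the form $b^p+a^{-p}u$, with $b\in K(X)$, $a$ a local equation of $A$, and $u$ primitive. On the curve $y^p=f$ the elements $a(y-b)$ are then local generators, and Lemma~\ref{lem:local}(a) gives
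\begin{equation}\label{eq:adapted}
J=\pi^*\big(\divv(df)+pA\big),\qquad \divv(dy)=\pi^*\big(\divv(df)+(p-1)A\big).
\end{equation}

\begin{rem}\label{rem:split}
The local functions $b=b_\fx$ can be taken to be zero for almost all $\fx$, and they matter only modulo $a^{-1}\OO_\fx$. If $H^1(X,\OO(A))=0$, one global function $b$ therefore serves at all points. After replacing $f$ with $f-b^p$, the function $a^pf$ is primitive everywhere.
\end{rem}

\section{The three types of canonical non-smooth points}\label{sec:types}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pp$ be a canonical non-smooth point, and choose $\eta$ with $\divv(\eta)=\pp$. By Proposition~\ref{prop:formula} we have $J=\pi^*(\fq+A)$ with $A$ effective. Lemma~\ref{lem:lambda}(b) shows that $\lambda=\lambda(\eta)$ lies in $K$, and that $A=0$ if $\lambda\neq0$.

Suppose that $\pp$ is unramified and $\lambda=0$. Write $\eta=dy$ and $f=y^p$. Then $\eta_1=df$, and \eqref{eq:main} gives $\divv(df)=\fq-(p-1)A$. If $a$ is a local equation of $A$ at some point, then $d(ay)=a\eta$ has the same order there as $J$. By Lemma~\ref{lem:local}, the function $a(y-b)$ is a local generator for some $b\in K(X)$. Its $p$th power $u$ is primitive, and it is inertial at $\fq$ because $\pp$ is unramified. This is (I).

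Suppose that $\pp$ is unramified and $\lambda\ne0$. Then $\divv(\eta)=J=\pi^*\fq$ and $\divv(\eta_1)=\fq$. Adjoin to $K$ a $(p-1)$th root of $\lambda$. This extension is separable, so $\pi^*\fq$ stays reduced. After scaling $\eta$ we have $\eta=dy/y$, and Lemma~\ref{lem:lambda}(c) shows that $f=y^p$ satisfies (II).

Suppose finally that $\pp$ is ramified. Then $m=v_\pp(J)$ is a positive multiple of $p$, and taking degrees in \eqref{eq:main} we find
\[ -2p\le p(2g_1-2)\le \big(p-(p-1)p\big)(2g-2). \]
Thus $(p-2)(2g-2)\le2$. As $2g-2=\deg(\pp)$ is a positive multiple of $p$, this forces $p=2$. A local parameter $z$ at $\pp$ is a local generator, and $\eta/dz$ has odd order $1-m$, so $\eta/dz\notin F_1$. The exact differentials form the set $F_1\,dz$, hence $\lambda\neq0$. It follows that $A=0$ and $J=2\pp$. After scaling, $\eta=dy/y$, and by \eqref{eq:main} the function $f=y^2$ satisfies $\divv(df/f)=0$. In particular $g_1=1$.

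Away from $\fq$ the order of $f$ is even, by Lemma~\ref{lem:lambda}(c). If it were even at $\fq$, we could multiply $y$ by an element of $F_1$ to make it a unit at $\pp$. We would get $v_\pp(\eta)\ge v_\pp(J)=2$, which is false. If $X$ were not smooth, $J_1$ would contain the pullback of a point of $C_2$, and $df/f$ would be exact by Lemma~\ref{lem:lambda}(b). This contradicts $\lambda(df/f)=1$. So (III) holds.

We now prove the converse, writing $y=f^{1/p}$. In case (I) we have $\pi^*\fq=\pp$, and \eqref{eq:adapted} gives $\divv(dy)=\pp\le J$.

In case (II) the units $z=y/b$ are local generators and $dy/y=dz/z$. By Lemma~\ref{lem:local}(a), over the extended field we have $\divv(dy/y)=J=\pi^*\fq$, and this divisor is reduced. Hence $J=\pp$ over $K$. It is canonical, because the Picard group of $C$ injects into that of any constant field extension.

In case (III) write $f=b^2u$ at each point, where $u$ is a local parameter at $\fq$ and a unit elsewhere. Since $du/u$ has order zero, $u$ is primitive and $z=y/b$ is a local generator. The point $\pp$ is ramified, and Lemma~\ref{lem:local}(a) gives $J=2\pp$ and $\divv(dy/y)=\pp$.

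The differential $\eta$ is unique up to a constant. It is exact only in case (I), and $\pp$ is ramified only in case (III). So the cases exclude one another.
\end{proof}

\begin{rem}\label{rem:unique}
In the three cases $J$ equals $\pp+\pi^*A$, $\pp$ and $2\pp$, respectively. The pair $(C,\pp)$ thus determines $X$, $\fq$ and $A$. By the uniqueness of $\eta$, it determines $f$ up to $f\mapsto c^pf+b^p$ in case (I), and up to $f\mapsto b^pf^i$ in the other cases. Here $c\in K^*$, $b\in K(X)$ and $0<i<p$, with $K$ extended in case (II).
\end{rem}

\begin{cor}\label{cor:multiple}
Let $\pp$ be a canonical non-smooth point with $v_\pp(J)\ge2$. Then $p=2$, and either $g_1=0$, or else $g_1=1$ and $J=2\pp$.
\end{cor}

\begin{proof}
This is clear for type (III). Otherwise the type is (I), with $A=\fq+A'$ and $A'\geq0$. Then
\[ 2g_1-2=-(p-2)\deg(\fq)-(p-1)\deg(A'). \]
For $p=2$ the assertion follows. If $p$ is odd then $\deg(\fq)=(2g-2)/p$ is even, so $p=3$, $\deg(\fq)=2$ and $A'=0$. Then $df$ has a simple pole at the separable point $\fq$, contrary to \eqref{eq:sep}.
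\end{proof}

\section{Curves with only one non-smooth point}\label{sec:one}

We keep the notation $X=C_1$ and $\fq=\pp_1$.

\begin{prop}\label{prop:one}
Let $\pp$ be a canonical non-smooth point and suppose that $J=m\pp$.
\begin{enumerate}[\upshape (a)]
\item If $m=1$ then $\ov g\ge2$. Let $h$ be the least integer such that $C_h$ is smooth. For each $i<h$ the point $\pp_i$ is canonical and $J_i=\pp_i$, and $g-1=p^h(\ov g-1)$.
\item If $m\ge2$ then $p=2$ and $\ov g\le g_1\le1$. Either $\pp$ is of type {\upshape(III)}, or $K(C)=K(X)(f^{1/2})$, where
\begin{equation}\label{eq:f}
f\in H^0\big((2m-2)\fq\big),\quad \divv(df)=(2-m)\fq,\quad t^{2m-2}f\text{ is inertial at }\fq,
\end{equation}
and $t$ is a local parameter at $\fq$.
\end{enumerate}
Conversely, if $p=2$ and $m\geq 2$, any function satisfying \eqref{eq:f} on a curve $X$ defines a curve of genus $\deg(\fq)+1$ whose only non-smooth point is canonical.
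\end{prop}

\begin{proof}
If $m=1$ then $\pp=\pi^*\pp_1$. Proposition~\ref{prop:formula} shows that $\pp_1$ is canonical and $J_1\le\pp_1$. Hence $2g-2=p(2g_1-2)$, and (a) follows by induction.

In (b) the first claim is Corollary~\ref{cor:multiple}. If the type is (I), then $A=(m-1)\fq$ has $H^1(X,\OO(A))=0$, and Remark~\ref{rem:split} gives \eqref{eq:f}. Conversely, a function satisfying \eqref{eq:f} is primitive away from $\fq$, because $df$ has order zero there. It is therefore $(m-1)\fq$-adapted, and \eqref{eq:adapted} applies.
\end{proof}

In particular, for $\ov g=1$ the curve $X$ is smooth of genus one, and $f$ is given by (III) or by \eqref{eq:f} with $m=2$. We turn to $\ov g=0$.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Type (III) has $\ov g=1$. By Proposition~\ref{prop:one} we therefore have $p=2$, and both directions of the theorem amount to finding all solutions of \eqref{eq:f} on geometrically rational curves $X$. Since $2g_1-2=(2-m)\deg(\fq)$, there are three cases.

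\emph{Case $m=4$.} Here $\deg(\fq)=1$, so $X=\PP^1$ and $\fq=\infty$. Condition \eqref{eq:f} says that $f$ is a polynomial of degree six whose leading coefficient is not a square and whose derivative is a non-zero constant. Scaling the variable gives (i).

\emph{Case $m=3$.} Here $\deg(\fq)=2$, and $\fq$ is inseparable by \eqref{eq:sep}. The system $|\fq|$ embeds $X$ as a smooth conic on which $\fq$ is cut out by the line at infinity. The quadratic part of the affine equation is irreducible and has no mixed term. The linear part is non-zero, and we take it as a coordinate. After scaling, the equation reads
\[ w^2=a_0+x+a_2x^2,\qquad a_2\notin K^2. \]
We have $dx=0$, $\divv(dw)=-\fq$ and $\ka(\fq)^2=K^2(a_2)$. The space $H^0(4\fq)$ has the basis $1,x,\dots,x^4,w,xw,x^2w,x^3w$. So \eqref{eq:f} means that
\[ f=\eps w+b_0+b_1x+\dots+b_4x^4,\qquad \eps\in K^*,\quad b_4\notin K^2(a_2). \]
Replacing $w$ and $x$ with $\eps w+b_0+b_1x$ and $\eps^2x$ preserves the shape of the conic and both conditions. This gives (ii).

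\emph{Case $m=2$.} Now $X$ is quasi-elliptic, and its non-smooth point is $\fq$ because $J_1\le2\fq$. We use Queen's classification, in the form of \cite[Theorem~2.1 and Remark~2.3]{HS23}. It says first that $\deg(\fq)$ is $2$ or $4$. If $\deg(\fq)=2$ then $g=3$. By \cite[Theorem~3.1]{HS23}, the geometrically rational curves with $g=3$, $g_1=1$ and a canonical non-smooth point are exactly those in (iii) and (iv), according as $\pp_2$ is rational or not.

If $\deg(\fq)=4$, the classification says that $K(X)=K(x,w,z)$, where
\[ w^2=a_0+x+a_2x^2,\quad z^2=w+b_2x^2,\qquad a_2\notin K^2,\quad b_2\notin K^2(a_2), \]
and that all such equations occur. Moreover $\fq$ is the pole divisor of $x$, its residue field is $K(a_2^{1/2},b_2^{1/2})$, and $H^0(2\fq)$ has the basis $1,x,x^2,w,xw,z,xz,wz$.

The equations give $dx=dw=0$, and $dz$ has order zero on the affine part. Hence $\divv(dz)=0$. The first two conditions in \eqref{eq:f} therefore mean that
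\[ f=\eps z+\alpha+\beta x+\gamma w+c_2x^2+c_3xw,\qquad\eps\neq0. \]
The functions
\[ x'=\eps^4x,\qquad w'=\eps^2w+\gamma^2x+\alpha^2+\gamma^2a_0,\qquad z'=\eps z+\alpha+\gamma w \]
satisfy equations of the same shape, with $\eps^8a_2'=\eps^4a_2+\gamma^4$ and $\eps^8b_2'=\eps^2b_2+\gamma^2a_2$. So we may assume $\eps=1$ and $\alpha=\gamma=0$. Replacing $z$ with $z+\beta x$, which adds a square to $b_2$, we also get $\beta=0$.

The residue class of $f/x^2$ at $\fq$ is now $c_2+c_3a_2^{1/2}$. It lies outside $\ka(\fq)^2=K^2(a_2,b_2)$ if and only if $c_3\ne0$ or $c_2\notin K^2(a_2,b_2)$. This is (v).

The five families are distinguished by $g$, $g_1$ and $\deg(\pp_2)$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:list} covers the setting of \cite{HS23}. Indeed, let $C$ be non-hyperelliptic with $g=3$, $\ov g=0$ and a canonical non-smooth point. Then $p$ divides $4$. Also $g_1\geq1$, so $C_1$ is not smooth. Proposition~\ref{prop:formula} gives
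\[ 2(3-g_1)=\deg(E)\ge\deg(J_1)=4(g_1-g_2)\ge4. \]
Hence $g_1=1$, and $E=J_1$ is supported at the only non-smooth point of the quasi-elliptic curve $C_1$.
\end{rem}

\begin{cor}\label{cor:surfaces}
Assume $p=2$ and $[K:K^2]=2$. Let $C$ be a non-hyperelliptic curve, of any genus, with a canonical non-smooth point $\pp$. Then $g_1=1$ and $\pp$ is the only non-smooth point. If $C$ is geometrically rational, then $g=3$ and $C$ is one of the plane quartics of \cite[Theorem~1.1]{HS23}.
\end{cor}

\begin{proof}
We claim that $v_\pp(J)\neq1$ for every point $\pp$ of every curve over $K$. Suppose the contrary. Since $v_{\pp_1}(J_1)\le1$, after passing to a Frobenius pullback we may assume that $\fq=\pp_1$ is smooth. Let $u$ be the square of a local generator. By Lemma~\ref{lem:local}(a), $u$ is inertial and $v_\fq(du)=1$.

By \eqref{eq:sep} the field $\ka=\ka(\fq)$ is inseparable over $K$, that is, $K\ka^2\ne\ka$. As $[\ka:\ka^2]=2$, we get $K\subseteq\ka^2$. Since $du$ vanishes at the smooth point $\fq$, the residue class of $u$ has zero differential in $\Omega_{\ka|K}=\Omega_{\ka|\ka^2}$. It is thus a square, a contradiction.

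A non-hyperelliptic curve has $g_1\neq0$, so Corollary~\ref{cor:multiple} gives $g_1=1$ and $J=2\pp$. In Theorem~\ref{thm:list}, families (i) and (ii) have $g_1=0$, and family (v) requires $[K:K^2]\ge4$. So $g=3$ if $\ov g=0$.
\end{proof}

\section{A universal fibration in genus five}\label{sec:five}

\begin{prop}
The curve in Theorem~\ref{thm:list}\,{\upshape(v)} is non-hyperelliptic. Its canonical model in $\PP^4$ is the complete intersection
\begin{equation}\label{eq:quadrics}
w^2=a_0v^2+vx+a_2x^2,\qquad z^2=vw+b_2x^2,\qquad y^2=vz+c_2x^2+c_3xw.
\end{equation}
\end{prop}

\begin{proof}
On the chart $v=1$, the Jacobian matrix with respect to $x,w,z$ is triangular and invertible. The hyperplane $v=0$ cuts out the spectrum of the field
\[ K\big(a_2^{1/2},\,b_2^{1/2},\,(c_2+c_3a_2^{1/2})^{1/2}\big), \]
of degree eight. So \eqref{eq:quadrics} is a regular one-dimensional complete intersection. Being connected, it is the regular model of its function field. Its dualizing sheaf is $\OO(1)$, which is very ample.
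\end{proof}

Let $k$ be algebraically closed of characteristic two. If we regard $a_0,a_2,b_2,c_2,c_3$ as coordinates, \eqref{eq:quadrics} defines a variety $Z\subset\PP^4\times\AAA^5$ that is proper and flat over $\AAA^5$. It is covered by the charts $v\neq0$ and $x\neq0$. On the first it is smooth over $\AAA^5$, and on the second the equations can be solved for $a_2,b_2,c_2$. Hence $Z$ is smooth.

\begin{cor}
Let $T\to B$ be a fibration over $k$ whose generic fibre is a geometrically rational curve of genus $g>3$, and suppose that its only non-smooth point is canonical. Then $g=5$ and $\dim B\ge2$, and the fibration is birationally the pullback of $Z\to\AAA^5$ under a rational map $B\dashrightarrow\AAA^5$. There is such a fibration with $\dim B=2$.
\end{cor}

\begin{proof}
The coefficients in (v) define the rational map, and the conditions on them give $2^{\dim B}=[k(B):k(B)^2]\ge4$. For an example, restrict $Z$ to the plane $a_0=c_2=0$, $c_3=1$.
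\end{proof}

\section{Existence in every characteristic}\label{sec:existence}

We first show that the curve $X$ in Theorem~\ref{thm:main} is arbitrary.

\begin{prop}\label{prop:wild}
For every curve $X$ over $K$ there are a finitely generated purely transcendental extension $K'|K$ and a curve $C$ over $K'$, with a canonical non-smooth point, such that $C_1=X\otimes_KK'$.
\end{prop}

\begin{proof}
Let $\pi_X:X\to X_1$ be the Frobenius map, $J_X$ the Jacobian divisor, and $\fx$ a closed point of $X_1$. Put $A=J_X+l\,\pi_X^*\fx$ with $l$ large, and $M=(p-1)A+J_X\le pA$. Let $\phi_1,\dots,\phi_r$ be a basis of $H^0(M)$, and let the functions $\psi_j$ form a basis of $H^0(A)$.

The divisor $M$ is a pullback from $X_1$. By the definition of $J_X$, the $\OO_{X_1}$-linear map $d$ sends $\OO_X(M)$ into $\omega_X((p-1)A)$, and its image generates this invertible sheaf. For large $l$ the $\phi_i$ generate $\pi_{X*}\OO_X(M)$, so the $d\phi_i$ generate $\omega_X((p-1)A)$. We may also assume that this sheaf has positive degree and that the $\psi_j$ generate $\OO_X(A)$.

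Let $K'=K(s_i,t_j)$, with independent variables $s_i,t_j$, and set
\[ f=\sum s_i\phi_i+\sum t_j\psi_j^p. \]
The zero scheme of the section $\sum s_i\,d\phi_i$ in $X\times\AAA^r$ is a vector bundle over $X$, hence integral. Its generic fibre over $\AAA^r$ is thus a reduced point. It follows that $\divv(df)=\fq-(p-1)A$, where $\fq$ is a closed point defined over $K(s_i)$.

At any point of $X\otimes K'$ choose a local equation $a\in K(X)$ of $A$, and put $u=a^pf$. The derivations $\partial/\partial t_j$ preserve the local ring $\OO$, and $\partial u/\partial t_j=(a\psi_j)^p$ is a unit for some $j$. A derivation maps $\OO^p+\fm^2$ into $\fm$, so $u$ is primitive. At $\fq$ these derivations also preserve $\fm$, so $u$ is inertial. Hence (I) holds.
\end{proof}

To reach small values of $g$ we have to let $X$ vary. We do so by the usual patching method for deforming a cover near its branch points.

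\begin{lem}\label{lem:patch}
Let $X_0$ be a curve of genus $\gamma$ over a perfect field $k$. Let $\eta$ be an exact differential on it with $\divv(\eta)=\nu\fq-(p-1)A$, where $\fq$ is a closed point, $\nu\ge1$ and $A\geq0$. Assume that $\nu=1$, or that $A=N\fq$ with $p\nmid N+1$.

Then over the fraction field $K$ of $R=k[[s,t]]$ there is a curve of geometric genus $\gamma$ with a canonical non-smooth point of degree $p\nu\deg(\fq)$. If $\nu=1$ and $A=\fq$, it has no other non-smooth point.
\end{lem}

\begin{proof}
Let $S$ be the support of $\fq+A$, and $U=X_0\setminus S$. As $k$ is perfect, the kernel of $d$ consists of the $p$th powers. By Lemma~\ref{lem:local}(b) and approximation, $\eta=df$ with $f\in\OO(U)$. The map $f:U\to\AAA^1$ is \'etale.

Choose a small affine neighbourhood $V$ of $S$, on which $A$ has an equation $a$ and $\Omega_V$ has a basis $\xi$, and put $W=U\cap V$. Applying the same lemma to $a^pf$ and shrinking $V$, we find $b\in\OO(W)$ with $u_0=a^p(f-b^p)\in\OO(V)$. Then $du_0=a\theta_0\xi$, where $\theta_0$ is an equation of $\nu\fq$ on $V$.

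If $\nu=1$, put
\[ u=u_0+t,\qquad\theta=\theta_0. \]
Otherwise we may take $a=x^N$ and $\xi=dx$, where $x$ is an equation of $\fq$, and we put
\[ u=u_0+sx^{N+1}+t,\qquad\theta=\theta_0+(N+1)s. \]
In both cases $du=a\theta\xi$ relative to $k[s,t]$. Let $V'$ be the hypersurface $z^p=u$ in $V\times\AAA^3_{s,t,z}$, and let $Z'\subset V'$ be defined by $\theta=0$. Eliminating $t$ shows that $V'\cong V\times\AAA^2$, and that $Z'$ is isomorphic to $\fq\times\AAA^2$ in the first case and to $V\times\AAA^1$ in the second. So both are regular. The surface $Z'$ has exactly one point $\zeta$ over $s=t=0$.

Let $R_n=R/(s,t)^n$. Since $f$ is \'etale on $W$, there is a unique $R_n$-automorphism of $\OO(W)\otimes R_n$ that reduces to the identity and sends $f$ to $b^p+a^{-p}u$. Gluing $U\otimes R_n$ and $V\otimes R_n$ along it gives compatible deformations $\cX_n$ of $X_0$. The covers $y^p=f$ and $z^p=u$ of the two charts glue, by $y=b+z/a$, to finite flat covers $\cC_n\to\cX_n$.

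An ample invertible sheaf on $X_0$ lifts to all $\cX_n$. By Grothendieck's existence theorem \cite[5.1.4 and 5.4.5]{EGA}, these data come from a smooth projective relative curve $\cX$ over $R$ and a finite flat cover $\cC\to\cX$ of degree $p$. The cover is radicial, since the inclusion $\OO_\cC^p\subseteq\OO_\cX$ holds modulo every $(s,t)^n$.

The completed local rings of $\cC$ at closed points are those of $V'$ or of a smooth $R$-scheme. Hence $\cC$ is regular and is a local complete intersection over $R$. Its non-smooth locus over $R$ is given by $a\theta=0$ in the second chart, and is finite over $R$. The generic fibre $C$ is thus regular, generically smooth and radicial over $\cX_K$. So it is a curve of geometric genus $\gamma$.

On the first chart of $\cC_n$, the differential $dy$ generates the relative dualizing sheaf. On the second, $dz$ is $a\theta$ times a generator, as in \eqref{eq:det}. On the overlap $\Omega_{\cX_n|R_n}$ is generated by $df$, which pulls back to zero, and therefore $dy=dz/a$. These sections glue, and they algebraize to a section of $\omega_{\cC|R}$. Its zero scheme $\cZ$ satisfies $\cZ\otimes R_n=Z'\otimes R_n$ for all $n$.

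It follows that $\cZ$ is finite over $R$, and is the spectrum of the two-dimensional regular local ring $\widehat\OO_{Z',\zeta}$. Its generic fibre is therefore the spectrum of a field. This is a closed point $\pp$ of $C$ that is a canonical divisor, and it is non-smooth because $\theta$ divides $a\theta$. Its degree is the degree of the dualizing sheaf of the special fibre, namely $p\nu\deg(\fq)$. If $\nu=1$ and $A=\fq$, then $a\theta$ and $\theta$ have the same zeros.
\end{proof}

\begin{lem}\label{lem:exact}
Let $p$ be odd, and let $\gamma\ge0$ and $N\ge1$ satisfy $2\gamma-2+(p-1)N>0$. Then over some perfect field of characteristic $p$ there is a curve $X_0$ of genus $\gamma$ with an exact differential whose divisor is $\fq-(p-1)A$, where $\fq$ is a closed point and $A$ is effective of degree $N$.
\end{lem}

\begin{proof}
If $(p,N)=(3,2)$, take $dx$ on the curve $v^2=\Phi(x)$, where $\Phi\in\FF_3[x]$ is irreducible of degree $2\gamma+2$.

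Let $(p,N)=(3,1)$, so that $\gamma\geq1$. Choose an irreducible $P\in\FF_3[x]$ of degree $\gamma$ with $P(0)\ne0$, and a root $\rho$. As $\rho^3$ is also a root, there is $Q\in\FF_3[x]$ of degree at most $\gamma$ with $Q(\rho^3)=-\rho^{3\gamma+1}$. Adding a constant multiple of $P$, we may assume $Q(0)\neq0$. The polynomial $H=x^{3\gamma+1}+Q(x^3)$ has derivative $x^{3\gamma}$, so it is squarefree. It factors as $H=P\Phi$ with $\deg(\Phi)=2\gamma+1$, and $H\,dx$ is exact.

Let $X_0$ be the curve $v^2=\tau\Phi(x)$ over the perfect closure of $\FF_3(\tau)$. The differential $P\,dx/v=\tau H\,dx/v^3$ is exact. Its divisor is $\fq-2\infty$, where $\fq$ is the divisor of zeros of $P$. This is a closed point, since $\tau\Phi(\rho)$ is not a square.

In the remaining cases, let $X_0$ be the curve $v^2=\Phi(x)$, where $\Phi$ is the generic monic polynomial of degree $2\gamma+1$, over the perfect closure $k$ of its field of coefficients. Ordinary hyperelliptic curves of every genus exist in odd characteristic \cite{GP05}, and ordinarity is an open condition. So $X_0$ is ordinary, that is, it has no non-zero exact holomorphic differential. The zeros of $v$ form one closed point $\fr$, of degree $2\gamma+1$.

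We may adjoin to $k$ the coordinates of independent generic points of $X_0$, and take the perfect closure again, without splitting $\fr$. Thus we can choose a reduced divisor $A$ of degree $N$ that avoids $\fr$ and contains $\infty$. If $p=3$, in which case $N\ge3$, we also require $A$ to contain the zeros of $x$.

Let $L\subseteq H^0(\Omega((p-1)A))$ be the space of exact differentials, that is, the kernel of the Cartier operator. This operator maps $H^0(\Omega((p-1)A))$ into $H^0(\Omega(A))$. On the latter space it is injective, hence bijective, because exact differentials have no simple poles and $X_0$ is ordinary. Since $H^1(\Omega(A))=0$, we get
\[ L\cong H^0\big(\Omega((p-1)A)/\Omega(A)\big). \]
So $L$ has no base point on $A$. It also contains a differential whose only pole is a double pole at $\infty$. The divisor of zeros of that differential has degree $2\gamma$, so it does not contain $\fr$. As $k$ is infinite, some $\eta'\in L$ generates $\Omega((p-1)A)$ at $\fr$ and along $A$.

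Let $\eta''=dx$ if $p\ge5$, and $\eta''=d(1/x)$ if $p=3$. Then $\eta''\in L$ has a simple zero at $\fr$, and it generates $\Omega((p-1)A)$ outside $\fr+A$. Thus $\eta'$ and $\eta''$ span a pencil without base points. The map $\eta''/\eta':X_0\to\PP^1$ has a simple zero, so it is separable. Over $k(\sigma)$, the zero divisor of the section $\eta''-\sigma\eta'$ is the generic fibre of this map, a separable closed point. It remains a closed point over the perfect closure of $k(\sigma)$.
\end{proof}

\begin{lem}\label{lem:product}
For every prime $p$ and all $\gamma\ge2$, $h\ge1$ there is a curve in characteristic $p$, with $\ov g=\gamma$ and $g-1=p^h(\gamma-1)$, whose only non-smooth point is canonical.
\end{lem}

\begin{proof}
Let $\Gamma$ be an elliptic curve over $\FF_p$, with invariant differential $\xi$ and Frobenius endomorphism $\mathrm{Fr}$. We first construct, over some field $k$, a smooth curve $Y$ of genus $\gamma$ and a separable double cover $\phi:Y\to\Gamma_k$ such that $\divv(\phi^*\xi)$ is a closed point $\fr$.

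For odd $p$ take $w^2=P(x)$, where $x$ is a Weierstrass coordinate and $P$ is the generic monic polynomial of degree $\gamma-1$. The zeros of $P(x)$ form a separable closed point of degree $2\gamma-2$, and this is the branch divisor.

For $p=2$ choose, over some field, a separable closed point $\fs$ of degree $\gamma-1$ on $\Gamma$, for instance a generic effective divisor of that degree. Let $\rho$ be a function with pole divisor $2\fs$. Adjoin a variable $\tau$ and take $w^2+w=\tau\rho$. This cover is \'etale away from $\fs$. If $t$ is a local parameter at $\fs$ and $w'=tw$, then $w'^2+tw'=\tau t^2\rho$. So the fibre over $\fs$ is a reduced point $\fr$, and $w'(\fr)\notin\ka(\fs)$. Differentiation gives $t\,dw'=(w'+\tau\,d(t^2\rho)/dt)\,dt$, where the coefficient on the right is a unit. Hence $Y$ is smooth at $\fr$, and $dt$ has a simple zero there.

Now let $C$ be the generic fibre of
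\[ \mu:Y\times\Gamma_k\longrightarrow\Gamma_k,\qquad(y,e)\longmapsto\phi(y)-\mathrm{Fr}^h(e). \]
It is regular. Since $\mu^*\xi$ is the pullback of $\phi^*\xi$, the morphism $\mu$ fails to be smooth exactly along $\fr\times\Gamma_k$. This is a horizontal prime divisor, and it is canonical on the surface. By adjunction it defines a canonical point of $C$. The projection from $C$ to $Y\otimes k(\Gamma)$ is a base change of $\mathrm{Fr}^h$, hence radicial of degree $p^h$. So $C$ is geometrically integral, $\ov g=\gamma$, and $2g-2=p^h\deg(\fr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariants}]
We begin with necessity. In (b) it follows from Proposition~\ref{prop:one} and Theorem~\ref{thm:list}. In (a) there is nothing to prove for type (III), since then $p=2$ and $\ov g=1$. For the other types, with $A=0$ in case (II), we have
\[ 2g-2=p\deg(\fq)=p\big(2g_1-2+(p-1)\deg(A)\big). \]
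By Proposition~\ref{prop:formula}, $2(g_1-\ov g)$ is a non-negative multiple of $p-1$. This gives the formula. If $p=2$ and $\ov g\ge2$, then $v_\pp(J)=1$ by Corollary~\ref{cor:multiple}. By Lemma~\ref{lem:local}(a) and \eqref{eq:sep} the point $\fq$ is inseparable. So $g-1=\deg(\fq)$ is even, and hence so is $N$.

We now prove existence, with $\gamma=\ov g$. For odd $p$, part (a) follows from Lemmas~\ref{lem:exact} and~\ref{lem:patch} if $N\ge1$, and from Lemma~\ref{lem:product} if $N=0$.

For $p=2$ we apply Lemma~\ref{lem:patch} to the curve $v^2+v=x^{2\gamma+1}$ and to $\eta=dx$, whose divisor is $(2\gamma-2)\infty$. If $\gamma\geq2$ and $N$ is even, take $\fq=\infty$, $A=N\infty$ and $\nu=2\gamma-2+N$. If $\gamma\le1$, take a closed point $\fq$ of degree $g-1$ over a suitable perfect field, $A=\fq+(2-2\gamma)\infty$ and $\nu=1$. This completes (a).

For $\gamma=1$ the last curve has only one non-smooth point. The other cases of (b) are provided by Theorem~\ref{thm:list} and Lemma~\ref{lem:product}.
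\end{proof}

\section{Canonical multiples of the non-smooth point}\label{sec:multiples}

\begin{proof}[Proof of Theorem~\ref{thm:multiples}]
Let $\divv(\eta)=n\pp$. By Proposition~\ref{prop:formula} there are integers $m_i,n_i$ with $J_i=m_i\pp_i$ and $\divv(\eta_i)=n_i\pp_i$. If $e_i$ is the ramification index of $\pp_i$ over $C_{i+1}$, then \eqref{eq:main} reads
\begin{equation}\label{eq:rec}
n_i=e_in_{i+1}+(p-1)(m_i-n_i).
\end{equation}
Fix $h$ such that $C_h$ is smooth of genus zero and $\pp_h$ is separable. The same proposition gives
\[ \deg(J)-(2g-2)=\deg(E)-(2g_1-2)\ge\deg(J_1)-(2g_1-2). \]
So the numbers $\deg(J_i)-(2g_i-2)$ do not increase with $i$, and they equal $2$ for $i\ge h$. Hence $m_i>n_i$ for every $i$.

The point $\pp$ is inseparable, so $\ka(\pp)\ne\ka(\pp_h)$ and some $\pp_i$ with $i<h$ is unramified. For this $i$ the differential $\eta_i$ is exact, by Lemma~\ref{lem:lambda}(b). Since $\lambda(\eta_j)=\lambda(\eta)^{p^j}$, all the $\eta_j$ are exact. Now $n_h\deg(\pp_h)=-2$, and $n_h\neq-1$ by \eqref{eq:sep}. Thus $\pp_h$ is rational and $n_h=-2$.

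It follows that $\deg(\pp)=p^s$, where $s\geq1$ is the number of indices $i<h$ with $e_i=1$. By \eqref{eq:rec} we have $n_i\equiv n_{i+1}\bmod(p-1)$ for all $i$, and $n_i\ge n_{i+1}+p-1$ if $e_i=1$. If $e_i=p$, then $\pp_i$ and $\pp_{i+1}$ have the same degree, and $g_i\ge g_{i+1}$ gives $n_i\ge n_{i+1}$. Therefore $n+2$ is a multiple of $p-1$, and $n+2\ge(p-1)s$.

Let $B_i$ be the coordinate ring of $C_i\setminus\{\pp_i\}$, so that $B_h=K[x]$. By Lemma~\ref{lem:local}(b) and strong approximation, $\eta=dy$ with $y\in B_0$. Then $\eta_i=d(y^{p^i})$, and Lemma~\ref{lem:local}(c) gives $B_i=B_{i+1}[y^{p^i}]$. Hence $B_0=K[x,y]$, where $y$ has degree $p^h$ over $K(x)$. The element $y^{p^h}$ is a polynomial in $x$ whose derivative is a non-zero constant. Scaling $x$ gives the plane model.

For the last assertion, choose $p$-independent elements $\alpha,\beta\in K$, and let $\gamma_1,\gamma_2,\dots$ be the sequence $\alpha,\beta,\alpha^{1/p},\beta^{1/p},\alpha^{1/p^2},\dots$. The field $K_i=K(\gamma_1^{1/p},\dots,\gamma_i^{1/p})$ has degree $p^i$ over $K$. Put $k_i=1$ for $i<s$, and $k_s=\frac{n+2}{p-1}-s+1\geq 1$. Starting from $Y_0=\PP^1$ and $y_0=x$, define covers $Y_i\to Y_{i-1}$ for $1\le i\le s$ by
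\[ y_i^p=f_i:=y_{i-1}+c_ix^{pk_i},\qquad c_1=\alpha,\quad c_2=\beta,\quad c_i=y_{i-2}/x\ \ (i\ge3). \]
We claim that for $i\geq 1$:
\begin{itemize}
\item the pole divisor of $x$ on $Y_i$ is a point $\fr_i$ with residue field $K_i$;
\item $y_i$ is regular away from $\fr_i$, and $y_i/x^{k_i}$ has residue class $\gamma_i^{1/p}$ at $\fr_i$;
\item $\divv(dy_i)=\big({-2}+(p-1)(k_1+\dots+k_i)\big)\fr_i$.
\end{itemize}
The first and third statements also hold for $i=0$, with $\fr_0=\infty$.

Assume the claim for smaller indices. On $Y_{i-1}$ we have $df_i=dy_{i-1}$, because $c_i$ is a constant or a function on the Frobenius pullback $Y_{i-2}$. So $f_i$ is regular and primitive away from $\fr_{i-1}$. At $\fr_{i-1}$ the function $f_i/x^{pk_i}$ has residue class $\gamma_i\notin K_{i-1}^p$, so it is inertial. Thus $f_i$ is $k_i\fr_{i-1}$-adapted, and the claim follows from \eqref{eq:adapted}.

On the geometrically rational curve $Y_s$ we obtain $\deg(\fr_s)=p^s$ and $\divv(dy_s)=n\fr_s$. By \eqref{eq:adapted} its Jacobian divisor is $(n+k_s)\fr_s\ne0$, so $\fr_s$ is its only non-smooth point.
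\end{proof}

\end{document}
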